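\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[section]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Trial}{\mathsf{Trial}}
\newcommand{\dO}{\overrightarrow{\mathcal{O}}}
\newcommand{\dOone}{\overrightarrow{\mathcal{O}}(1)}

\title{How much of a directed graph must you see to know its size?}
\author{Claude}
\date{Autonomous unpublished manuscript}

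\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to estimate the number $n$ of nodes of a directed graph when one starts at a seed node and may only follow out-edges. Kanade, Mallmann-Trenn and Verdugo (2017) showed that $O(n/\phi)$ queries suffice for graphs of general conductance at least $\phi$. They asked whether some natural class of directed graphs admits a sublinear algorithm. We show that their own class does, and that for every small constant $\phi$ its query complexity is $n/(\log n)^{\Theta(\phi)}$.

The algorithm makes no assumption on the degrees, the mixing time or the stationary distribution. The lower bound holds for strongly connected graphs of bounded out-degree, even if any constant-factor approximation is acceptable. With unrestricted out-degrees it also holds when the oracle reveals in-degrees.
\end{abstract}

\section{Introduction}

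A crawler of the world wide web can list the links that leave a page, but not the links that point to it. The state space of a program and the reference lists of the scientific literature offer the same one-way access. Breadth-first search determines the size of such a network by visiting all of it. Can the size be determined from a vanishing fraction of the nodes?

For undirected graphs with good expansion it can. A random walk visits each node with a frequency proportional to its degree, the degree is visible, and counting collisions gives an estimate from roughly $\sqrt n$ samples when the graph is sparse. In a directed graph the frequency of a node depends on the paths that lead into it, which the crawler cannot inspect. Even in a directed expander, the walk may spend nearly all its time on a polynomially small fraction of the nodes.

Kanade, Mallmann-Trenn and Verdugo~\cite{KMV} formalised the problem. They showed that rapid mixing, small diameter and low average degree together do not permit $o(n)$ queries. They then introduced the \emph{general conductance} $\phi_\eps$, the least fraction of out-edges that leave a set of at most $(1-\eps)n$ nodes. Their algorithm estimates $n$ to within relative error $\eps$ using $O(n/\phi_\eps)$ queries, and it does so by finding $(1-\eps)n$ nodes. The main question they left open is whether a reasonable class of directed graphs allows substantially fewer queries, and in particular $o(n)$. We answer this question, with matching bounds in terms of $\phi_\eps$.

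\subsection{Related Work}

For undirected graphs, Katzir et al.~\cite{KLSC} estimate $n$ from collisions among stationary samples. Ben-Hamou, Oliveira and Peres~\cite{BOP} improve the dependence on the mixing time by intersecting whole trajectories, and mention directed graphs as a topic for further work. Chierichetti and Haddadan~\cite{CH} prove lower bounds for arbitrary crawlers, and Bressan, Peserico and Pretto~\cite{BPP} treat reversible chains. All these estimators need to know the stationary probabilities of visited nodes up to a common factor. This is available for Eulerian digraphs, but it does not follow from expansion. Random paths give unbiased estimates of the size of a tree~\cite{Knuth} or an acyclic graph (see~\cite{Rote}), with a variance that can be very large. To our knowledge, no $o(n)$-query algorithm was known for directed expanders, even of bounded degree.

In property testing, collisions among out-edges can substitute for in-neighbour queries; see Hellweg and Sohler~\cite{HS}, Czumaj, Peng and Sohler~\cite{CPS}, and the lower bounds of Peng and Wang~\cite{PW}. In that setting $n$ is known, uniformly random nodes are available and in-degrees are bounded. We assume none of these. Lower bounds for finding cycles divert the explorer along edges that it cannot distinguish from the useful ones~\cite{CRSS,Yoshida}, and near-linear bounds for testing acyclicity have recently been proved~\cite{CPW}. Our decoy edges have the same purpose as these diversions and as the leaves of the comet graph in~\cite{KMV}.

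We also draw on the problem of unseen species. Good and Toulmin~\cite{GT} showed how to predict the number of distinct elements in a larger sample. Orlitsky, Suresh and Wu~\cite{OSW} extended the range of prediction to a logarithmic factor, and we use their estimator unchanged. Lower bounds for estimating support size rest on moment matching~\cite{RRSS,VV,WY}, which we also use. Network size has been viewed as a species problem before, for traceroute data~\cite{VBDZK}. The statistical results concern a given distribution. A crawler has to construct its own, and our work lies in determining how evenly spread it can make it.

\subsection{Our contributions}

The following statement combines Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there are $C,\phi_0>0$ such that the following holds for all fixed $\phi\in(0,\phi_0]$ and $\eta\in(0,1/4]$. On directed graphs with $\phi_\eps\ge\phi$, the worst-case expected number of queries needed to estimate $n$ to within relative error $\eps+\eta$, with probability $2/3$, is
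\[
O\!\left(\frac{n}{(\ln n)^{\phi/50}}\right)
\qquad\text{and}\qquad
\Omega\!\left(\frac{n}{(\ln n)^{C\phi}}\right).
\]
Both bounds hold whether or not the oracle reveals in-degrees.
\end{theorem}

\noindent{\bf Upper bound.}
We crawl a set of $o(n)$ nodes and use it to launch short random explorations. These define a distribution that is unknown and may be far from uniform. We show that it nevertheless gives almost $(1-\eps)n$ nodes a probability well above $1/(n\ln n)$, which brings them within the range of the species estimator. In sparse graphs short random walks suffice for this. For arbitrary degrees we follow each walk by a percolation step. In a bounded-degree directed expander, the algorithm estimates the numbers of nodes and edges to any constant relative error with $o(n)$ queries (Observation~\ref{obs:sums}).

After rescaling, our estimate achieves any fixed relative error above $\eps/(2-\eps)$. The $\Omega(n/\phi_\eps)$ lower bound of~\cite{KMV} concerns errors below this value. Thus their linear bound ceases to hold as soon as the threshold is crossed.

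\medskip
\noindent{\bf Lower bound.}
Embedding a hard instance of support size estimation in a graph directly gives only about $n/\ln n$. To obtain an exponent proportional to $\phi$, we hide the instance behind $O(\ln\ln n)$ layers of decoy edges. The layers enlarge the graph by a factor $(\ln n)^{O(\phi)}$, while they reduce the number of samples the crawler obtains by a fixed power of $\ln n$. The main difficulty is that the hidden part must itself expand. We have to show that an adaptive crawler which enters it cannot recognise this and stay there.

\subsection{Discussion}

Theorem~\ref{thm:main} shows that constant conductance always allows a saving over a full crawl, and that in general it does not allow a polynomial one. The result is asymptotic, and we have not optimised the constants. The exact coefficient of $\phi$ in the exponent remains open, as does the question whether it depends on $\eps$. Our hard graphs have some nodes of polylogarithmic in-degree, and the version that defeats the in-degree oracle has $O(\sqrt n)$ nodes of large out-degree. We do not know whether $n^{1-\Omega(1)}$ queries suffice for directed expanders in which both degrees are bounded.

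\section{Model and Preliminaries}

{\it Graphs.}
Let $G=(V,E)$ be a simple directed graph on $n$ nodes. We write $\deg(v)$ for the out-degree of $v$, and assume that it is at least $1$. For $A\subseteq V$, let $\vol(A)=\sum_{v\in A}\deg(v)$ and let $\partial A$ be the set of edges from $A$ to $V\setminus A$. The general conductance of~\cite{KMV} is
\[
\phi_\eps(G)=\min_{1\le |A|\le(1-\eps)n}\frac{|\partial A|}{\vol(A)}.
\]

\noindent{\it Probability.}
We write $\Poi$ and $\Bin$ for Poisson and binomial variables. The \emph{pattern} of a sequence is the partition of its positions according to equality of the entries. The parameters $\eps,\phi,\eta,\delta$ are constants, and asymptotic notation may hide dependence on them.

\subsection{Query Model}

We use two of the oracles of~\cite{KMV}. The oracle $\dO$ answers an initial query with the label and out-degree of a seed node. Each later query names a node already seen and a position in its list of out-neighbours. The answer is the label and out-degree of the node in that position. The oracle $\dOone$ also reports the in-degree of every node it returns. Labels are assigned consecutively in order of first appearance, so they reveal only whether two answers are the same node. The seed and the order of the lists are part of the input.

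\section{A Sublinear Algorithm}\label{sec:upper}

The algorithm is given $\phi\in(0,1]$ and does not need $\eps$. It runs independent trials with a guess $\nu$ for $n$, doubling the guess until a trial accepts. In this section $\nu$ is assumed to exceed a sufficiently large constant depending on $\phi$. Put
\[
\Lambda=(\ln\nu)^{1/25},\qquad K=\Lambda^{\phi},\qquad t=\lceil\nu/\sqrt K\rceil,\qquad \kappa=\Lambda^{21},
\]
and, for integers $i\ge0$, put $g(i)=1-(-\kappa)^i\,\Pr[\Poi(\Lambda)\ge i]$. Note that $g(0)=0$.

\medskip
\noindent{\it Algorithm overview.}
A \emph{probe} takes a short random walk from a known set $S$. It then explores onwards from the endpoint, querying each edge at rate $r$. A trial first enlarges $S$ by repeated probes. The rate rises steadily, and is reset whenever $\vol(S)$ passes a power of two. At a random moment the trial freezes $S$ and $r$. It then draws independent samples by further probes and applies the species estimator to them. The tests in the last line certify that the samples were sufficiently spread out.

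\begin{algorithm}[ht]
\caption{$\Probe(S,r)$}
\begin{algorithmic}[1]
\STATE Query a uniformly random edge among the $\vol(S)$ edges with tail in $S$. Let $u$ be its head.
\WHILE{a fresh fair coin shows heads}
\STATE Replace $u$ by a uniformly random out-neighbour of $u$.
\ENDWHILE
\STATE $R\leftarrow\{u\}$.
\WHILE{some $v\in R\setminus S$ has not been expanded in this probe}
\STATE \emph{Expand} $v$: query $\Poi(r\deg(v))$ independent uniform out-edges of $v$, adding their heads to $R$. Leave the loop as soon as the expansions have used $\lceil\Lambda^{10}\rceil$ queries in total (an \emph{overflow}).
\ENDWHILE
\STATE Return $R$ and a uniformly random node of $R$, called the \emph{sample}.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Trial(\nu)$, which rejects at once if it needs more than $100t$ queries}
\begin{algorithmic}[1]
\STATE $S\leftarrow\{\text{seed}\}$. Choose $I$ uniformly from $\{1,\dots,t\}$.
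\FOR{$i=1$ \TO $I$}
\STATE Let $W$ be the power of two with $W\le\vol(S)<2W$.
\STATE Let $q$ be the number of indices $i'\le i$ at which $W$ had its current value. Set $r\leftarrow q/W$.
\STATE If $i<I$, run $\Probe(S,r)$ and set $S\leftarrow S\cup R$.
\ENDFOR
\STATE Freeze $S,W,q,r$. Let $\Mid=\{v: W/\nu<\deg(v)<KW/q\}$.
\STATE Run $\Poi(t)$ independent copies of $\Probe(S,r)$. Let $Z_v$ be the number of samples equal to $v$.
\STATE For $f:V\to[0,1]$, write $\widehat D(f)=\sum_v f(v)g(Z_v)$.
\STATE Accept and output $\hat n=\widehat D(\one_V)$ if $q\ge\nu/\ln^2\nu$, $\widehat D(\one_V)\le\nu/2$ and $\widehat D(\one_{\Mid})\le Kq/2$. Otherwise reject.
\end{algorithmic}
\end{algorithm}

Only sampled nodes contribute to $\widehat D(f)$, so the tests need no further queries. For a given frozen state, let $\mu$ be the distribution of the sample of a probe, and define
\[
D(f)=\sum_v f(v)\bigl(1-e^{-(1+\kappa)t\mu(v)}\bigr).
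\]
In the analysis we let the sampling stage run to completion even if the trial has exceeded its budget. The $Z_v$ are then independent $\Poi(t\mu(v))$ variables. By Proposition~\ref{prop:osw}, $\widehat D(f)$ has bias at most $e^{-\Lambda}D(f)$ and variance at most $4te^{2\Lambda^{22}}=\nu^{1+o(1)}$. Chebyshev's inequality shows that for each fixed $f$, with probability at least $1-\nu^{-2/5}$,
\begin{equation}\label{eq:accurate}
|\widehat D(f)-D(f)|\le e^{-\Lambda}D(f)+\nu^{3/4}.
\end{equation}

\subsection{Reaching Almost Every Node}

Let $\sigma_S$ be the distribution of the endpoint $u$ of the walk in lines 1--3 of $\Probe$. We first show that this walk has a fair chance of leaving any set whose volume is not much larger than that of $S$.

\begin{lemma}\label{lem:escape}
Suppose that $\phi_\eps(G)\ge\phi$, that $\emptyset\ne S\subseteq X$ and that $|X|\le(1-\eps)n$. Then
\[
\sigma_S(V\setminus X)\ge\frac12\left(\frac{\phi\vol(S)}{2\vol(X)}\right)^{4/\phi}.
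\]
\end{lemma}

\begin{proof}
The walk stops with probability $1/2$ after each arrival, so the expected number of arrivals at $v$ is $2\sigma_S(v)$. The expected number of traversals of each out-edge of $v$ is
$x(v)=\one_S(v)/\vol(S)+\sigma_S(v)/\deg(v)$. Hence
\begin{equation}\label{eq:flow}
\sum_{u:(u,v)\in E}x(u)=2\sigma_S(v)\le2\deg(v)x(v).
\end{equation}
Let $\gamma=\phi/4$, $\psi(v)=\one_X(v)x(v)^\gamma$ and $\Psi=\sum_v\deg(v)\psi(v)$. The nodes of $S$ alone give $\Psi\ge\vol(S)^{1-\gamma}$. For $y>0$ the set $\{\psi>y\}$ lies in $X$. Integrating the conductance bound over these sets, as in proofs of Cheeger's inequality, we get
\[
\sum_{(u,v)\in E}(\psi(u)-\psi(v))_+=\int_0^\infty|\partial\{\psi>y\}|\,dy\ge\phi\Psi.
\]

Consider an edge $(u,v)$ with $v\in X$. If $x(v)=0$, then $x(u)=0$ by~\eqref{eq:flow} and the edge contributes nothing. Otherwise, by concavity, it contributes at most $\gamma x(v)^{\gamma-1}x(u)$. By~\eqref{eq:flow}, all such edges together contribute at most $2\gamma\Psi=\phi\Psi/2$. The rest comes from $\partial X$. H\"older's inequality and~\eqref{eq:flow} now give
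\[
\frac\phi2\vol(S)^{1-\gamma}\le\sum_{(u,v)\in\partial X}x(u)^\gamma
\le\vol(X)^{1-\gamma}\bigl(2\sigma_S(V\setminus X)\bigr)^\gamma .
\]
The lemma follows on rearranging, since $\vol(S)\le\vol(X)$.
\end{proof}

A set with few nodes can still have a huge volume. The next lemma shows that the expansions deal with the nodes of high degree, so that only the numbers of nodes matter.

\begin{lemma}\label{lem:spread}
Suppose that $\phi_\eps(G)\ge\phi$. Consider a frozen state in which $q\ge\nu/\ln^2\nu$ and a probe overflows with probability at most $\Lambda^{-9}$. Let $B\subseteq V$ satisfy
\[
|B|\le\nu,\qquad |B\cap\Mid|\le Kq,\qquad |B\cup S|\le(1-\eps)n.
\]
Then $\mu(V\setminus B)\ge\Lambda^{-19}/2$.
\end{lemma}

\begin{proof}
Let $X_0=S\cup\{v\in B:\deg(v)<KW/q\}$. Then
\[
\vol(X_0)\le2W+\nu\cdot\frac W\nu+Kq\cdot\frac{KW}q\le2K^2W,
\]
and every $v\in B\setminus X_0$ has $r\deg(v)\ge K$.

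Draw in advance the queries that each node outside $S$ would make if it were expanded. Call an edge \emph{open} if it would be queried, and \emph{closed} otherwise. The edges with tail outside $S$ are closed independently, each with probability $e^{-r}$. Edges with tail in $S$ are never open. Let $R^*(u)$ be the set of nodes reachable from $u$ along open edges. A probe that does not overflow returns $R=R^*(u)$, where $u\sim\sigma_S$ is independent of the open edges.

Let $U^*=\{u\in B\setminus X_0:R^*(u)\subseteq B\cup S\}$. If $(u,v)$ is open and $u\in U^*$, then $R^*(v)\subseteq R^*(u)$, and so $v\in X_0\cup U^*$. Thus all edges from $U^*$ to the complement of $X_0\cup U^*$ are closed.

Fix a set $U\subseteq B\setminus X_0$ with $\vol(U)\ge4K^2W/\phi$. The number of edges from $U$ to the complement of $X_0\cup U$ is at least
\[
\phi\vol(X_0\cup U)-\vol(X_0)\ge\phi\vol(U)/2.
\]
The probability that all of them are closed is at most $e^{-r\phi\vol(U)/2}\le e^{-K^2q}\,e^{-\phi K|U|/4}$. Summing over $U$ gives
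\[
\Pr\bigl[\vol(U^*)\ge4K^2W/\phi\bigr]\le\exp\bigl(-K^2q+\nu e^{-\phi K/4}\bigr)\le\frac12,
\]
because $e^{-\phi K/4}\le1/\ln^2\nu$ for large $\nu$.

So with probability at least $1/2$, the set $X=X_0\cup U^*\subseteq B\cup S$ has volume at most $6K^2W/\phi$. In that case Lemma~\ref{lem:escape} gives
\[
\sigma_S(V\setminus X)\ge\tfrac12(\phi^2/12)^{4/\phi}\Lambda^{-8}\ge4\Lambda^{-9}.
\]
If $u\notin X$, then $R^*(u)\not\subseteq B\cup S$. Subtracting the probability of an overflow, we find that with probability at least $\Lambda^{-9}$ the set $R$ contains a node outside $B$. As $|R|\le2\Lambda^{10}$, the lemma follows.
\end{proof}

\subsection{Analysis of the Trials}

We show that a trial rarely accepts a wrong answer, and that it is likely to accept once $\nu\ge4n$.

\begin{lemma}\label{lem:sound}
Suppose that $\phi_\eps(G)\ge\phi$. With probability at least $1-\nu^{-1/3}$, either $\Trial(\nu)$ rejects, or
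\[
(1-e^{-\Lambda})\bigl((1-\eps)n-101t\bigr)\le D(\one_V)\le n
\quad\text{and}\quad
|\hat n-D(\one_V)|\le e^{-\Lambda}n+\nu^{3/4}.
\]
\end{lemma}

\begin{proof}
Condition on the frozen state. We may assume that $|S|\le101t$ and $q\ge\nu/\ln^2\nu$, since otherwise the trial rejects.

Suppose first that a probe overflows with probability greater than $\Lambda^{-9}$. The number of overflows in the sampling stage is then Poisson with mean greater than $t\Lambda^{-9}$. It is at least half its mean except with probability $4\Lambda^9/t$. These overflows cost at least $t\Lambda/2>100t$ queries, and the trial rejects.

Otherwise, suppose that the trial accepts and that~\eqref{eq:accurate} holds for $\one_V$ and $\one_\Mid$. The latter fails with probability at most $2\nu^{-2/5}$. Let $\theta=\Lambda/(\kappa t)$ and $B=\{v:\mu(v)\ge\theta\}$. Since $1-e^{-\Lambda y}\ge(1-e^{-\Lambda})\min\{1,y\}$ for $y\ge0$, every $A\subseteq V$ satisfies
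\begin{equation}\label{eq:heavy}
D(\one_A)\ge(1-e^{-\Lambda})\bigl(|A\cap B|+\mu(A\setminus B)/\theta\bigr).
\end{equation}
Together with~\eqref{eq:accurate} and the acceptance tests, this gives $|B|\le\nu$, $|B\cap\Mid|\le Kq$ and
\[
\mu(V\setminus B)\le\nu\theta\le\sqrt K\,\Lambda^{-20}<\Lambda^{-19}/2.
\]
By Lemma~\ref{lem:spread}, we must have $|B\cup S|>(1-\eps)n$. Now~\eqref{eq:heavy} with $A=V$ gives the lower bound on $D(\one_V)$. The bound $D(\one_V)\le n$ is immediate from the definition, and the bound on $\hat n$ follows from~\eqref{eq:accurate}.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\nu\ge4n$, then $\Trial(\nu)$ accepts with probability at least $0.9$.
\end{lemma}

\begin{proof}
Imagine the growth stage run for $t$ probes without a budget. The frozen state is the state just before probe number $I$, and $I$ is independent of this run. An \emph{epoch} is a maximal interval of indices with the same value of $W$. Since $\vol(S)\le n^2$, there are $O(\ln\nu)$ epochs. Within each epoch, $q$ takes the values $1,2,3,\dots$ in turn.

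\emph{The budget.}
Let $Y_i$ be the number of queries made by the expansions of probe $i$. Call an expansion \emph{regular} if $\vol(S\cup R)<2W$ when it begins. The nodes that are regularly expanded in one epoch are distinct, and they lie outside the set $S$ with which the epoch began. Their degrees therefore sum to at most $W$. Throughout the epoch, $r$ is at most its length divided by $W$. So the sum of $r\deg(v)$ over all regular expansions of the run is always at most $t$. Given the past, an expansion of $v$ costs at most $r\deg(v)$ queries in expectation. Hence the regular expansions cost at most $t$ queries in expectation. Other expansions occur only in the last probe of an epoch, and so
\[
\E\sum_{i=1}^tY_i\le t+O(\Lambda^{10}\ln\nu)\le2t.
\]
Each walk costs $2$ queries in expectation. The growth stage thus costs at most $4t$ in expectation, and the sampling stage costs $t(2+\E Y_I)\le4t$. By Markov's inequality, the budget is exceeded with probability at most $0.08$.

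\emph{The tests.}
Only $O(\nu/\ln\nu)=o(t)$ indices have $q<\nu/\ln^2\nu$. At any other index, $\Mid$ is contained in
\[
A_W=\{v:W/\nu<\deg(v)<KW\ln^2\nu/\nu\}.
\]
A node belongs to $A_W$ for $O(\ln\ln\nu)$ powers of two $W$. Hence the number of indices with $q<4|A_W|/K$ is at most
\[
\sum_W4|A_W|/K=O(\nu\ln\ln\nu/K)=o(t).
\]
With probability $1-o(1)$, the frozen state therefore has $q\ge\nu/\ln^2\nu$ and $D(\one_\Mid)\le|\Mid|\le Kq/4$. Also $D(\one_V)\le n\le\nu/4$. By~\eqref{eq:accurate}, all three tests are passed with probability $1-o(1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all fixed $\phi\in(0,1]$ and $\eta,\delta\in(0,1)$ there is an algorithm that makes $O(n/(\ln n)^{\phi/50})$ queries to $\dO$ in expectation and has the following property. For any $\eps\in(0,1)$ with $\phi_\eps(G)\ge\phi$, its output satisfies
\[
(1-\eps-\eta)n\le\hat n\le(1+\eta)n
\]
with probability at least $1-\delta$.
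\end{theorem}

\begin{proof}
Let $\nu_0$ be a large constant. Run breadth-first search until it finds $\nu_0$ nodes, which takes $O(\nu_0^2)$ queries. If it ends earlier, no edge leaves the set it has found. That set then has more than $(1-\eps)n$ nodes, and we output its size.

Otherwise $n\ge\nu_0$. Run $\Trial(\nu)$ for $\nu=\nu_0,2\nu_0,4\nu_0,\dots$ and return the first accepted output. The trials with $\nu<8n$ cost $O(n/(\ln n)^{\phi/50})$ in total. After that, the budget at most doubles from one trial to the next, while by Lemma~\ref{lem:complete} the probability of reaching the trial falls by a factor of at least $10$. This proves the query bound. It also shows that, with probability at least $1-\delta/2$, the algorithm stops with $\nu\le cn$, where $c$ depends only on $\delta$.

Choose $\nu_0$ so large that $\sum_{i\ge0}(2^i\nu_0)^{-1/3}\le\delta/2$, and that $2e^{-\Lambda}+c(101t+\nu^{3/4})/\nu\le\eta$ for all $\nu\ge\nu_0$. Lemma~\ref{lem:sound} then gives the bounds on $\hat n$.
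\end{proof}

The same samples estimate other sums over the nodes.

\begin{observation}\label{obs:sums}
Let $f:V\to[0,1]$ be computable at any seen node with $O(1)$ queries. If $\phi_\eps(G)\ge\phi$, then $\sum_vf(v)$ can be estimated to within $(\eps+\eta)n$, with the query bound and confidence of Theorem~\ref{thm:upper}.
\end{observation}

\begin{proof}
Output $\widehat D(f)$ from the accepted trial, or the sum over the nodes found if breadth-first search ends early. We have $0\le\sum_vf(v)-D(f)\le n-D(\one_V)$. Apply Lemma~\ref{lem:sound}, and~\eqref{eq:accurate} for $f$, increasing $\nu_0$ if necessary.
\end{proof}

For example, suppose that all out-degrees are at most a constant $d$, and that $|\partial A|\ge c\min\{|A|,n-|A|\}$ for all $A$ and some constant $c>0$. Then $\phi_\eps\ge c\eps/d$ for every $\eps$. So $o(n)$ queries give the numbers of nodes, edges and directed triangles, each to within an arbitrarily small constant multiple of $n$.

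\section{A Matching Lower Bound}\label{sec:lower}

Fix $\eps\in(0,1/2]$. Choose an integer $j$ with $(1-\eps/4)^{j/14-3}\le1/(2e^2)$; in particular $j>42$. Let $\ell\ge10j$ be a constant, which will be of order $1/\phi$. Limits in this section are taken as $N\to\infty$, and ``with high probability'' means with probability $1-o(1)$. Put
\[
L=\ln N,\quad h=\Bigl\lceil\frac{10\log_2L}{\ell-1}\Bigr\rceil,\quad z=h(\ell-1),\quad J=j^h,\quad
Q=\Bigl\lfloor\frac N{J^2}\Bigr\rfloor,\quad s=\Bigl\lfloor\frac N{2L^4}\Bigr\rfloor.
\]
Then $2^{z/2}\ge L^5$, $z=O(\ln L)$ and $J=\Theta(L^{\beta})$, where $\beta=10\log_2j/(\ell-1)\in(0,1)$. We construct two distributions that cannot be told apart with $s$ samples. We then hide them in graphs in which $Q$ queries yield fewer than $s$ samples.

\subsection{Two Distributions}

The following lemma is a version of the moment matching method~\cite{RRSS,VV,WY}. We include a proof because we need the particular bounds in part (i). Let $N_0=N$ and $N_1=NL$.

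\begin{lemma}\label{lem:moments}
There are random probability vectors $p^{(0)}$ and $p^{(1)}$, with atoms divided into light and heavy ones, that have the following properties.
\begin{enumerate}
\item[(i)] With high probability, $p^{(b)}$ has $(1+o(1))N_b$ light atoms, all of equal weight, and $o(N)$ heavy atoms. Each heavy atom weighs at most $2L^4/N$, and together they weigh at most $1/L$. Moreover $\|p^{(b)}\|_2^2\le(\ln L)^2/N$.
\item[(ii)] Choose $p^{(b)}$ and take $s$ independent draws from it. The laws of the resulting pattern for $b=0$ and $b=1$ are at total variation distance $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lceil L\rceil$, $\xi=L^4/N$ and $w_b=1/N_b$. For $1\le i\le k$ let $x_i=\xi\sin^2\frac{(2i-1)\pi}{4k}$, so that $L^2/(5N)\le x_i\le\xi$. Let $P_i$ be the Lagrange basis polynomials of these points, and put
$c_i=2w_0|P_i(w_0)|+2w_1|P_i(w_1)|$.
By Proposition~\ref{prop:lebesgue}, $\sum_ic_i=O(\ln L/N)$, and therefore $\sum_ic_i/x_i=O(\ln L/L^2)$. Writing $\delta_x$ for a point mass at $x$, define
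\[
\lambda_b=\frac{a_b}{w_b}\,\delta_{w_b}+\sum_{i=1}^k\frac{c_i-a_bw_bP_i(w_b)}{x_i^2}\,\delta_{x_i},
\qquad
a_b=\frac{1-\sum_ic_i/x_i}{1-\sum_iw_bP_i(w_b)/x_i}.
\]
Since $a_b=1+o(1)$, the measure $\lambda_b$ is nonnegative. The choice of $a_b$ gives $\int x\,d\lambda_b=1$. For $2\le m\le k+1$, interpolating $x^{m-2}$ gives $\int x^m\,d\lambda_b=\sum_ic_ix_i^{m-2}$. Thus the moments of orders $1,\dots,k+1$ do not depend on $b$.

Take a Poisson point process with intensity $\lambda_b$, and make each point an atom whose weight is its position. The atoms at $w_b$ are light and the others are heavy. Normalise the weights to obtain $p^{(b)}$. Before normalising, the total weight has mean $1$ and variance $\sum_ic_i=o(1)$. The sum of the squared weights has mean $O(\ln L/N)$, and the total heavy weight has mean $O(\ln L/L^2)$. The number of light atoms is $\Poi(a_bN_b)$, and the number of heavy atoms is at most $5N/L^2$ times their total weight. Part (i) follows from the inequalities of Markov and Chebyshev.

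For (ii), make $\Poi(x/\xi)$ copies of each atom of unnormalised weight $x$. For $i\ge1$, the numbers of atoms with exactly $i$ copies are independent Poisson variables with means $\int e^{-x/\xi}(x/\xi)^i/i!\,d\lambda_b$. The total variation distance between these families for $b=0$ and $b=1$ is at most the sum of the absolute differences of the means. Expanding the exponential bounds this sum by
\[
\sum_{m>k+1}\frac{2^m}{m!}\left|\int(x/\xi)^m\,d(\lambda_0-\lambda_1)\right|
\le\frac1\xi\sum_{m>k+1}\frac{2^m}{m!}=o(1).
\]
Given the weights and the total number of copies, the copies in random order are independent draws from $p^{(b)}$. The law of their pattern is determined by the numbers just considered. Since $s\le1/(2\xi)$, there are at least $s$ copies with high probability. This proves (ii).
\end{proof}

\subsection{The Decoy Graph}

Given a probability vector $p$, we define a random directed multigraph $H(p)$. Every node has a \emph{phase} in $\{0,\dots,\ell-1\}$, and every edge increases the phase by one modulo $\ell$. A \emph{segment} is a directed path through the phases $i,i+1,\dots,\ell-1$, for some $i$. It is \emph{full} if $i=0$. The nodes are partitioned into segments as follows.
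\begin{itemize}
\item For each atom of $p$ there is a full segment, whose first node is called a \emph{hub}.
\item For $1\le i\le\ell-1$ there is a \emph{pool} $F_i$ of $\lceil Q\sqrt J\rceil$ nodes of phase $i$. Each pool node begins its own segment. That segment is the root of a complete $j$-ary tree of segments of depth $h$, in which all other segments are full. The last node of each non-leaf segment points to the first nodes of its $j$ children.
\end{itemize}
The hub segments and the leaf segments are called \emph{exit segments}. We add the following edges, making all choices independently.
\begin{itemize}
\item The last node of each exit segment gets $j$ \emph{exit edges}, each to a hub drawn from $p$.
\item Each node of phase $i\le\ell-2$ gets a \emph{decoy edge} to a uniform node of $F_{i+1}$. A fair \emph{coin} at the node decides the order of its segment edge and its decoy edge in its list.
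\end{itemize}
The seed is a uniform node of $F_1$. The out-degree is $j$ in phase $\ell-1$ and $2$ in every other phase. Let $M$ be the number of segments. The trees contain $O(QJ^{3/2})=o(N)$ segments, so $M=(1+o(1))N_b$ when $p$ is as in Lemma~\ref{lem:moments}(i).

Let $G(p)$ be the part of $H(p)$ that is reachable from the seed, with parallel edges merged.

\begin{lemma}\label{lem:conductance}
Let $p$ be as in Lemma~\ref{lem:moments}(i). With high probability, $G(p)$ is strongly connected, has between $3\ell M/4$ and $\ell M$ nodes, and satisfies $\phi_{\eps/2}(G(p))\ge\eps/(12\ell)$.
\end{lemma}

\begin{proof}
Let $A$ be a set of $a=\alpha M\ge1$ hubs, where $\alpha\le1-\eps/4$. Treating light and heavy atoms separately, we have, uniformly in $\alpha$,
\[
p(A)\le(1+o(1))\alpha+\min\{3\alpha L^5,1/L\}\le(1+o(1))\alpha+(3\alpha/L)^{1/7}\le\alpha^{1/7}.
\]
The probability that, for some $A$ of size $a$, at least $a/2$ exit segments have all their exit edges into $A$ is therefore at most
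\[
\binom Ma\binom M{\lceil a/2\rceil}\alpha^{ja/14}\le\bigl(e^2\alpha^{j/14-2}\bigr)^a\le(\alpha/2)^a\le\frac a{M2^a}.
\]
The sum over $a$ is $o(1)$. We assume from now on that there is no such $A$.

Let $S$ be a nonempty set of at most $(1-\eps/2)\ell M$ nodes of $H(p)$, and let $A$ be its set of hubs. Suppose that $S$ meets $y$ segments, and that $y'$ of them contain the tail of a non-decoy edge of $\partial S$. We claim that $y'\ge\eps y/4$.

If $|A|>(1-\eps/4)M$, then more than $\eps M/4$ segments have their hub in $S$ without lying entirely in $S$. So $y'\ge\eps M/4$ in this case. Otherwise, consider the remaining $y-y'$ segments. Each has its last node in $S$, together with all out-neighbours of that node. At most $|A|/2\le y/2$ of them are exit segments. At most $y/j$ of them are not, since each of these has $j$ children that meet $S$. So $y'\ge y/4$, and the claim is proved.

As $\vol(S)\le(2\ell+j)y\le3\ell y$, at least $\eps\vol(S)/(12\ell)$ non-decoy edges with distinct tails leave $S$. In particular, every nonempty set that no non-decoy edge leaves has more than $3\ell M/4$ nodes. No edge leaves the node set of $G(p)$, and $H(p)$ has at most $\ell M$ nodes. The bounds on size and conductance follow.

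Finally, delete the decoy edges and take a strongly connected component that no remaining edge leaves. It has more than $3\ell M/4$ nodes. So does the set reachable from any node, and hence every node reaches the component. The component is a union of hub segments, and it is independent of the decoy edges. Each of its at least $3M/4$ hubs has its decoy edge to the seed with probability $1/|F_1|$. Since $M/|F_1|\to\infty$, one of them does with high probability. Then $G(p)$ is strongly connected.
\end{proof}

\subsection{Few Queries Reach a Hub}

Consider a deterministic algorithm that makes at most $Q$ queries to $\dO$ on $H(p)$, including the initial one, and never repeats a query. We describe its run on the infinite tree $\mathcal T$ whose nodes are the finite sequences of list positions. The root has phase $1$. A node of phase $\ell-1$ has $j$ children. Every other node has two children and a fair coin, which designates one of its two edges as the decoy. The initial query \emph{opens} the root, and each later query opens one child of an opened node. A node of $H(p)$ is represented by the node of $\mathcal T$ at which it first appeared, and it takes its coin from there.

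Call a node of $\mathcal T$ a \emph{draw} if it is the root or corresponds to the head of a decoy or exit edge. The coins alone determine which nodes are draws. For a node of nonzero phase other than the root, the coin of its parent decides. For a node $x$ of phase $0$ and depth at least $h\ell$, call the $z$ coins on its $h\ell$ nearest ancestors its \emph{window}. A walk that arrives in a pool, and takes no further decoy edge, completes the root segment and $h$ full segments before its first exit edge. From then on it visits only hub segments. So $x$ is a draw exactly when no coin in its window designates the edge towards $x$ as a decoy. We then call $x$ a \emph{hub draw}. Nodes of phase $0$ and smaller depth are not draws.

We can therefore generate the answers from the coins and from $\ell$ independent sequences. Sequence $0$ consists of draws from $p$, and sequence $i\ge1$ of uniform draws from $F_i$. Opening a draw of phase $i$ consumes the next entry of sequence $i$. Opening any other node follows the only edge into a node of $H(p)$, and returns a new label. Consequently,
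\begin{equation}\label{eq:patterns}
\text{the answers depend only on the coins and the patterns of the consumed entries.}
\end{equation}

Both a collision and the absence of one carry information about the coins. The next proof controls this information by passing to an observer who sees some coins exactly and learns nothing about the others.

\begin{lemma}\label{lem:hide}
If $\|p\|_2^2\le(\ln L)^2/N$, then with high probability the algorithm opens fewer than $s$ hub draws. The bound is uniform over $p$ and the algorithm.
\end{lemma}

\begin{proof}
Put $s_0=s$ and $m_0=\lceil s^2\sqrt J/N\rceil$. For $i\ge1$ put $s_i=Q$ and $m_i=\lfloor Q/8\rfloor$. Let $\rho_i=m_i/(2s_i)$. Then $\rho_0\le s\sqrt J/N=o(1)$, and $\rho_i\le1/16$ for $i\ge1$. Whether $s$ hub draws are opened depends only on the coins and the first $s_i$ entries of each sequence $i$.

\emph{Replacing collisions by independent flags.}
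Generate $2s_i$ entries of sequence $i$. The expected number of entries that equal some other entry is at most $4s^2(\ln L)^2/N$ for $i=0$, and at most $4Q/\sqrt J$ for $i\ge1$. In both cases this is $o(m_i)$. We may thus condition on there being at most $m_i$ such entries in each sequence. \emph{Flag} these entries, and flag uniformly chosen further ones until exactly $m_i$ are flagged. By exchangeability, the flagged positions form a uniform $m_i$-subset of the $2s_i$ positions, independent of the pattern of the flagged subsequence. Fix these $\ell$ patterns. The run is now determined by which of the opened nodes are flagged draws.

Consider a particular arrangement of $m$ flags in the first $s_i$ positions. Its probability, divided by its probability under independent flags of rate $\rho_i$, equals
\[
\frac{\Pr[\Bin(s_i,\rho_i)=m_i-m]}{\Pr[\Bin(2s_i,\rho_i)=m_i]}.
\]
Since $m_i\to\infty$, Stirling's formula bounds this by $\sqrt2+o(1)$ for all $m$. At the cost of a constant factor $2^\ell$ in the probability, we may therefore assume that all flags are independent. Any flagged entries beyond the first $m_i$ are treated as new nodes. Equivalently, we \emph{mark} each node of $\mathcal T$ of phase $i$ independently with probability $\rho_i$, and flag a draw if it is marked.

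\emph{The observer.}
The observer sees whether each opened node is marked. When a marked node of nonzero phase is opened, the coin of its parent is \emph{exposed} to the observer. When a marked node of phase $0$ is opened, its whole window is exposed. (Nothing is exposed if there is no parent or no window.) The observer can tell which opened nodes are flagged draws, and so can compute the algorithm's next query. Hence, conditionally on all that the observer has seen, the unexposed coins are independent and fair. This holds at any time, including the end of the run.

Every opened hub draw is of at least one of the following three kinds. We bound the expected number of each.
\begin{enumerate}
\item[(a)] \emph{At most $z/2$ coins of its window are exposed by the end.} Given the observer's final view, an opened node with such a window is a hub draw with probability at most $2^{-z/2}$. The expected number is at most $Q2^{-z/2}$.

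\item[(b)] \emph{Some coin of its window is exposed by a marked node of phase $0$.} In expectation, at most $\rho_0Qz$ coins are exposed in this way. A hub draw whose window contains a given coin is reached from that coin by a path that has no decoy edge and has between $1$ and $h$ edges out of phase $\ell-1$. There are at most $j+\dots+j^h\le2J$ such paths. The expected number is at most $2\rho_0QzJ$.

\item[(c)] \emph{More than $z/2$ coins of its window sit at nodes with a marked child.} Its ancestor $u$ at distance $h\ell$ must have been opened. When a node $u$ of phase $0$ is opened, the coins at and below $u$ and the marks strictly below $u$ are independent of the past. Exactly $J$ paths of length $h\ell$ from $u$ have no decoy edge. On each, the $z$ nodes that carry coins have a marked child independently, with probability at most $1/8$ each. More than half of them do with probability at most $2^z8^{-z/2}=2^{-z/2}$. Summing over the opened nodes $u$, the expected number is at most $QJ2^{-z/2}$.
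\end{enumerate}
The expected number of opened hub draws is thus at most
\[
2QJ2^{-z/2}+2\rho_0QzJ\le\frac{2N}{L^5}+\frac{2sz}{\sqrt J}=o(s).
\]
Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1/2]$ there are $C,j,\phi_0>0$ such that the following holds for each fixed $\phi\in(0,\phi_0]$. Suppose that an algorithm with access to $\dO$ estimates $n$ to within a factor $(\ln n)^{1/3}$, with probability at least $2/3$, on every strongly connected graph with $\phi_\eps\ge\phi$ and out-degrees at most $j$. Then for every large $N$ there is such a graph, with $n=\Theta(N)$ nodes, on which the algorithm makes $\Omega(n/(\ln n)^{C\phi})$ queries in expectation. The same holds for $\dOone$ if the bound on the out-degrees is dropped.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor\eps/(24\phi)\rfloor$, with $\phi_0$ small enough that $\ell\ge10j$. Let $G_b=G(p^{(b)})$. By Lemmas~\ref{lem:moments} and~\ref{lem:conductance}, with high probability $G_b$ belongs to the class in question and has $\Theta(N_b)$ nodes.

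The first $Q'=\lfloor(Q-1)/j\rfloor$ queries of the algorithm on $G_b$ can be simulated with at most $Q$ queries to $H(p^{(b)})$. Whenever a new node is to be returned, we read its whole list and remove the duplicates. Fix the random bits of the algorithm. Use the same coins and pool sequences for $b=0$ and $b=1$. By Lemma~\ref{lem:moments}(ii), couple the first $s$ entries of sequence $0$ so that their patterns agree with high probability. By~\eqref{eq:patterns} and Lemma~\ref{lem:hide}, the first $Q'$ answers on $G_0$ and $G_1$ then agree with high probability.

A correct output is below $N\sqrt L$ on $G_0$ and above $N\sqrt L$ on $G_1$. So the probability of stopping within $Q'$ queries with an output below $N\sqrt L$ is at most $1/3+o(1)$ on $G_1$, and hence also on $G_0$. It follows that on $G_0$ the algorithm makes more than $Q'$ queries with probability at least $1/3-o(1)$. We have $Q'=\Omega(N/L^{2\beta})$, and $2\beta=20\log_2j/(\ell-1)\le C\phi$ for a constant $C$ depending only on $\eps$. Averaging over $G_0$ proves the first statement.

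For $\dOone$ we pad the in-degrees. Let $d=\lceil\sqrt N\rceil$, and let $G_b$ have $n_b$ nodes. Given $p^{(b)}$ as in Lemma~\ref{lem:moments}(i), each in-degree in $H(p^{(b)})$ is a sum of independent indicators with mean $O(L^5)$. By a Chernoff bound, all in-degrees are at most $d$ with high probability. Add a directed path $u_1,\dots,u_d$ of new nodes. To each old node of in-degree $i$ in $G_b$, add edges from all but $i$ of the new nodes. Choose the omitted new nodes in cyclic order, so that each is omitted at most $\lceil jn_b/d\rceil=o(n_b)$ times. Lastly, add an edge from a uniformly random old node $v^*$ to $u_1$. The new graph is strongly connected, and every old node has in-degree exactly $d$.

A set $S$ of at most $(1-\eps)(n_b+d)$ nodes contains at most $(1-\eps/2)n_b$ old nodes. Each new node in $S$ therefore sends at least a fraction $\eps/3$ of its edges out of $S$. The old nodes in $S$ together send out a fraction at least $\eps/(24\ell)$, by Lemma~\ref{lem:conductance} and because their volume has grown by at most $1$. Hence the new graph has $\phi_\eps\ge\phi$.

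Until $v^*$ is returned, $\dOone$ gives the answers that $\dO$ gives on $G_b$, together with the number $d$. This number does not depend on $b$. The probability that $v^*$ is returned within $Q'$ queries is at most $Q'/n_b=o(1)$. The argument for $\dO$ therefore applies again.
\end{proof}

\appendix
\section{Auxiliary Claims}

The first claim concerns the Good--Toulmin estimator with Poisson smoothing. The estimator and the argument are due to Orlitsky, Suresh and Wu~\cite{OSW}. We give the proof for the form that we use.

\begin{proposition}\label{prop:osw}
Let $\mu$ be a distribution on a finite set $V$, let $f:V\to[0,1]$, and let $t,\Lambda>0$ and $\kappa\ge1$. Let $Z_v\sim\Poi(t\mu(v))$ be independent, and put $g(i)=1-(-\kappa)^i\Pr[\Poi(\Lambda)\ge i]$. Define
\[
\widehat D=\sum_vf(v)g(Z_v),\qquad D=\sum_vf(v)\bigl(1-e^{-(1+\kappa)t\mu(v)}\bigr).
\]
Then $|\E\widehat D-D|\le e^{-\Lambda}D$ and $\operatorname{Var}\widehat D\le4te^{2\Lambda\kappa}$.
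\end{proposition}

\begin{proof}
Let $Y\sim\Poi(\Lambda)$ and $T_m(x)=\sum_{i\le m}(-x)^i/i!$. Differentiating $e^xT_m(x)$ shows that
\[
T_m(x)-e^{-x}=\int_0^xe^{u-x}\frac{(-u)^m}{m!}\,du.
\]
For $u\ge0$ we have $\E[(-u)^Y/Y!]=e^{-\Lambda}J_0(2\sqrt u)$, where the Bessel function $J_0$ is bounded by $1$ in absolute value on the real line. Hence $|\E T_Y(x)-e^{-x}|\le e^{-\Lambda}(1-e^{-x})$ for $x\ge0$. With $y=t\mu(v)$ we have $\E g(Z_v)=1-e^{-y}\,\E T_Y(\kappa y)$. This differs from $1-e^{-(1+\kappa)y}$ by at most $e^{-\Lambda}(1-e^{-(1+\kappa)y})$, which proves the first bound.

For the second, note that $g(0)=0$ and $|g(i)|\le1+\E\kappa^Y\le2e^{\Lambda\kappa}$. By independence, the variance is at most $4e^{2\Lambda\kappa}\sum_v\Pr[Z_v\ge1]\le4te^{2\Lambda\kappa}$.
\end{proof}

The second claim is the classical bound on the Lebesgue constant of the Chebyshev points, rescaled to $[0,\xi]$.

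\begin{proposition}[{\cite[Chapter 1]{Rivlin}}]\label{prop:lebesgue}
Let $\xi>0$ and $x_i=\xi\sin^2\frac{(2i-1)\pi}{4k}$ for $1\le i\le k$. Let $P_i$ be the polynomial of degree $k-1$ that equals $1$ at $x_i$ and vanishes at the other $k-1$ points. Then $\sum_{i=1}^k|P_i(x)|\le1+\frac2\pi\ln k$ for all $x\in[0,\xi]$.
\end{proposition}

\end{document}
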